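# The minimax loss of universal sub-Nyquist sampling: the exact limit at every SNR and a sharp $n^{-1/2}$ correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Goldsmith and Eldar determined the minimax information rate loss of universal sub-Nyquist sampling when the SNR and the number $n$ of subbands both tend to infinity. We determine its large-$n$ limit at every SNR, and prove that at each fixed SNR the loss exceeds this limit by $\Theta(n^{-1/2})$. The converse holds for every complex sampling matrix. It rests on a one-sided discrepancy theorem for log-determinants of Hermitian matrices.

## 1. Introduction

### The problem

We use the model of [1]. A channel of bandwidth $W$ has $n$ subbands, of which a set $s$ of size $k$ is active. A sampler is a matrix $Q\in\mathbb C^{m\times n}$ of rank $m$, chosen without knowledge of $s$. Put $\alpha=m/n$, $\beta=k/n$ and $\rho=\mathsf{SNR}$.

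Let $P=Q^*(QQ^*)^{-1}Q$, let $P_s$ be its principal submatrix on $s$, and set
$$f_Q(s)=\log\det(I+\rho P_s).$$
The minimax loss defined in [1] is $L=\frac W2\mathcal L$, where
$$\mathcal L=\min(\alpha,\beta)\log(1+\rho)-\frac1n\sup_Q\min_{|s|=k}f_Q(s).$$

### Previous results

Let $H$ be the binary entropy. Define $\ell_\infty=H(\beta)-\alpha H(\beta/\alpha)$ if $\beta\le\alpha$, and exchange $\alpha$ and $\beta$ otherwise. For fixed $\alpha,\beta$ and large $\rho$, the main theorem of [1] gives
$$-O(\psi)-O\Big(\frac{\log n}{n}\Big)\le \mathcal L-\ell_\infty\le O(\rho^{-1})+O\Big(\frac{\log n}{n^{1/3}}\Big).$$
Here $\psi=\rho^{-1}$ if $\alpha\ne\beta$, and $\psi=\rho^{-1/2}$ if $\alpha=\beta$. The last error term has an extra factor $\rho^{1/3}$ if $\alpha=\beta$, or if $\beta<\alpha$ and $\alpha+\beta\ge1$. At fixed SNR the two bounds do not meet. I know of no later improvement.

Related work treats a *random* set $s$. Tulino, Verdú, Caire and Shamai [2] computed the capacity of the Gaussian erasure channel. Haikin, Gavish, Mixon and Zamir [3] survey the appearance of Wachter's MANOVA law in random subframes and conjecture that it is optimal among unit-norm frames. These results do not control the worst set $s$.

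### New results

Define
$$\mathcal C=\min_{y>0}\Big\{\alpha\log\big(1+(1+\rho)y\big)+(1-\alpha)\log(1+y)-\beta\log y\Big\}-H(\beta),\tag{1}$$
$$\ell=\min(\alpha,\beta)\log(1+\rho)-\mathcal C .$$
The minimizer in (1) is the positive root of
$$(1-\beta)(1+\rho)y^2+\big(1-2\beta+(\alpha-\beta)\rho\big)y=\beta .$$
The quantity $\mathcal C$ is the MANOVA rate familiar from the random-subset setting. We will not need this identification.

**Theorem 1.** Fix $\eta\in(0,1/2)$. There are $c,C,n_0>0$, depending only on $\eta$, with the following property. Let $n\ge n_0$, $\alpha,\beta\in[\eta,1-\eta]$ and $\rho\ge\eta$, and put $D=|m-k|+1$. Then
$$\frac c{\sqrt n}\ \le\ \mathcal L-\ell\ \le\ C\min\left\{\sqrt{\frac{\log(e+\rho)}n},\ \sqrt{\frac{\log(en/D)}n}+\frac1D\right\}.\tag{2}$$
A real i.i.d. standard Gaussian $Q$ achieves the upper bound with probability at least $1-e^{-n}$.

This improves [1] in three ways.

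1. **Every SNR, with the exact order of the error.** For fixed $\alpha,\beta\in(0,1)$ and $\rho>0$,
$$L=\tfrac W2\big(\ell+\Theta(n^{-1/2})\big).$$
No structured sampler, including an equiangular tight frame, improves on the order of the Gaussian correction term.
2. **Uniformity in the SNR.** For fixed $\alpha\ne\beta$, the constants in $\Theta(n^{-1/2})$ are uniform over all $\rho\ge1$.
3. **A wider range at the Landau rate.** For $\alpha=\beta$ the error vanishes whenever $\rho=e^{o(n)}$. The bound in [1] requires $\rho=o(n/\log^3n)$.

For example, $\alpha=\beta=1/2$ gives $\ell=\log2-\log(1+(1+\rho)^{-1/2})$. At $\rho=10$ the limit is about $0.430$, whereas Theorem 1 of [1] places it only between about $0.27$ and $0.74$.

The order of the correction remains open when $\alpha-\beta\to0$ and $\rho\to\infty$ simultaneously. We do not optimize constants.

The converse follows from the next theorem. Throughout, $X=\operatorname{diag}(x)$, $\|\cdot\|_p$ is the Schatten $p$-norm, and $\|\cdot\|$ is the operator or Euclidean norm.

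**Theorem 2.** For every $\kappa\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $\Lambda\ge0$ and $n\ge n_0(\kappa,\Lambda)$. If $A\in\mathbb C^{n\times n}$ is Hermitian, $\|A\|\le\frac12$ and $\|A\|_2^2\ge\kappa n$, then some $x\in[-1,1]^n$ satisfies
$$\log\det(I+XA)+\frac\Lambda n\Big(\sum_i x_i\Big)^2\le-\varepsilon\sqrt n .$$

The proof first finds a point where the Hessian of the log-determinant is well behaved. A small random shift then gives the Hessian trace norm at least of order $\sqrt n$. Finally, a diffusion along its negative directions lowers the log-determinant by the required amount.

The last step borrows the ideas of covariance-controlled walks from Bansal [4] and Hessian descent from Subag [5]. The first step parallels spectral arguments for the positive discrepancy of graphs [6, 7].

**Conventions.** Logarithms are natural, $\mathbf 1$ is the all-ones vector, and $\circ$ is the entrywise product. Conjugates and real parts of matrices are taken entrywise. We use the following theorem of Darroch [8].

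**Fact.** If a sum of $n$ independent Bernoulli variables has integer mean $k$, then $k$ is a most likely value. In particular, it has probability at least $1/(n+1)$.

## 2. The limiting value

Let $y$ be the minimizer in (1), and put
$$q_0=\frac y{1+y},\qquad q_1=\frac{(1+\rho)y}{1+(1+\rho)y}.$$
Stationarity says that $\alpha q_1+(1-\alpha)q_0=\beta$. Hence $q_0<\beta<q_1$ and
$$q_1-q_0=\rho q_0(1-q_1)=\frac{\rho}{1+\rho}q_1(1-q_0)\ge\frac{\rho}{1+\rho}\beta(1-\beta).\tag{3}$$
Define
$$a_l=\rho^l\binom kl\binom ml\Big/\binom nl,\qquad \mathcal Z=\sum_{l=0}^{\min(k,m)}a_l .$$

**Lemma 3.** $|\log\mathcal Z-n\mathcal C|\le\log(n+1)$.

*Proof.* The binomial theorem gives $\binom nk\mathcal Z=\sum_{|s|=k}(1+\rho)^{|s\cap[m]|}$. Take independent Bernoulli variables, $m$ of mean $q_1$ and $n-m$ of mean $q_0$. Their sum has mean $k$, and it equals $k$ with probability
$$\frac{y^k\binom nk\mathcal Z}{(1+(1+\rho)y)^m(1+y)^{n-m}}=\mathcal Ze^{-n\mathcal C}\binom nk e^{-nH(\beta)} .$$
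Both this probability and $\binom nke^{-nH(\beta)}$ lie in $[1/(n+1),1]$. ∎

The converse in [1] uses the identity that $e^{f_Q(s)}$ has average $\mathcal Z$ over $s$, for every $Q$. By Lemma 3, that identity alone cannot detect the $n^{-1/2}$ term.

**The high-SNR limit.** Since $\mathcal Z$ is symmetric in $m$ and $k$, scaling up $(n,m,k)$ in Lemma 3 shows that $\ell$ is symmetric in $\alpha$ and $\beta$. Letting $\rho\to\infty$ before scaling shows that $\ell\to\ell_\infty$.

For $\beta\le\alpha$, differentiating (1) gives $\partial_\rho\ell=u/(1+\rho)$ with $u=(1-\alpha)q_0$. By (3),
$$\rho u^2+\big(1+\rho(\alpha-\beta)\big)u=\beta(1-\alpha).$$
Integration gives $0<\ell_\infty-\ell\le\rho^{-1/2}$ and, as $\rho\to\infty$,
$$\ell_\infty-\ell\sim\frac{\beta(1-\alpha)}{(\alpha-\beta)\rho}\quad(\beta<\alpha),\qquad \ell_\infty-\ell\sim2\sqrt{\frac{\beta(1-\beta)}\rho}\quad(\beta=\alpha).$$
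Thus Theorem 1 recovers the entropy formula of [1] and identifies its SNR correction.

## 3. Achievability

Let $Q$ be real Gaussian and fix $s$. Write $\mathcal E$ for the minimum in (2). By Lemma 3 and a union bound over at most $2^n$ sets, it suffices to prove
$$\mathbb P\{f_Q(s)<\log\mathcal Z-Cn\mathcal E\}\le e^{-2n}.\tag{4}$$
The variable $f_Q(s)$ has the law of $\log\det(I+\rho O^TO)$, where $O$ is an $m\times k$ block of a Haar orthogonal matrix. This law is symmetric in $m$ and $k$, so we may assume $k\le m$.

**Lemma 4.** Let $0\le l\le k$, $d=m-l+1$ and $0<\lambda\le d/4$. With probability at least $1-e^{-2n}$,
$$f_Q(s)\ge\log a_l-\frac{2n}\lambda-2(\lambda+2)\log\frac{en}d .$$

*Proof.* The case $l=0$ is trivial. Otherwise let $G$ be an $n\times l$ standard Gaussian matrix, and let $G_1$ consist of its first $m$ rows. The polar factor of $G$ is uniformly distributed and independent of $G^TG$. Hence
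$$\det(G_1^TG_1)=\Delta\det(G^TG),$$
where the two factors are independent and $\Delta$ has the law of $\det P_T$ for any $T$ of size $l$.

By Gram–Schmidt, $\det(G_1^TG_1)$ is a product of independent variables $\chi_j^2$, $d\le j\le m$. The analogous statement holds for $\det(G^TG)$. Therefore $\mathbb E\Delta=\binom ml/\binom nl$. A positive variable of mean one has all negative moments at least one, so
$$\mathbb E(\Delta/\mathbb E\Delta)^{-\lambda}\le\prod_{j=d}^m\mathbb E(\chi_j^2/j)^{-\lambda}.$$
Using $(\log\Gamma)'(v)\ge\log v-1/v$, we obtain
$$\log\mathbb E(\chi_j^2/j)^{-\lambda}=\int_0^\lambda\Big[\log\tfrac j2-(\log\Gamma)'\big(\tfrac j2-u\big)\Big]du\le\int_0^\lambda\frac{u+1}{j/2-u}\,du\le\frac{2\lambda(\lambda+2)}j .$$

The principal-minor expansion gives $e^{f_Q(s)}\ge\rho^l\sum_{T\subseteq s,\,|T|=l}\det P_T$. By convexity of $t\mapsto t^{-\lambda}$,
$$\mathbb E\big(e^{f_Q(s)}/a_l\big)^{-\lambda}\le\mathbb E(\Delta/\mathbb E\Delta)^{-\lambda}\le(en/d)^{2\lambda(\lambda+2)} .$$
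Markov's inequality finishes the proof. ∎

Let $l_*$ maximize $a_l$, so that $a_{l_*}\ge\mathcal Z/(n+1)$. We prove (4) for each of the two bounds in (2).

*Second bound.* Take $l=l_*$, so that $d\ge D$. Put $v=\log(en/D)$ and $\lambda=\min(D/4,\sqrt{n/v})$. The error in Lemma 4 is at most $8n/D+8\sqrt{nv}$, as required.

*First bound.* Put $v=\log(e+\rho)$. If $v>n$, the second bound suffices. Otherwise take
$$\lambda=\sqrt{n/v},\qquad l=\min\big(l_*,\ m+1-\lceil4\lambda\rceil\big).$$
We have
$$\frac{a_{j+1}}{a_j}=\rho\,\frac{(k-j)(m-j)}{(j+1)(n-j)},$$
which is at most $\rho$ for $j\ge m/2$. Hence $\log a_l\ge\log a_{l_*}-4\lambda v$ for large $n$.

If $l_*>m/2$, the inequality $a_{l_*}\ge a_{l_*-1}$ gives $\rho(m-l_*+1)^2\ge m(n-m)/2$. So in all cases $d\ge m-l_*+1\ge cn/\sqrt{1+\rho}$, and $\log(en/d)\le Cv$. Lemma 4 now gives total error $O(\sqrt{nv})$.

This proves (4) and the upper bound in Theorem 1.

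## 4. The converse, assuming Theorem 2

Fix any complex sampler $Q$, and define
$$A=\tfrac12\big[(q_1-\beta)P+(q_0-\beta)(I-P)\big].$$
Then $\|A\|\le\frac12$. By (3),
$$\|A\|_2^2=\tfrac n4\alpha(1-\alpha)(q_1-q_0)^2\ge\kappa n$$
for some $\kappa=\kappa(\eta)>0$.

Put $z=y(1-\beta)/\beta$ and $K=z(I+\rho P)-I$. Evaluating on the two eigenspaces of $P$ gives
$$K(I+\beta K)^{-1}=\frac{2A}{\beta(1-\beta)},\qquad \det(I+\beta K)=z^ke^{n\mathcal C}.$$

Given $x\in[-1,1]^n$, let $w_i=\beta+\frac12\beta(1-\beta)x_i$, which lies in $[\eta/2,1-\eta/2]$. Form a random set $s$ by including each $i$ independently with probability $w_i$. The determinant is linear in each row, so
$$\begin{aligned}\mathbb E\big[z^{|s|}\det(I+\rho P_s)\big]&=\mathbb E\det\big(I+\operatorname{diag}(1_s)K\big)\\&=\det\big(I+\operatorname{diag}(w)K\big)=z^ke^{n\mathcal C}\det(I+XA).\end{aligned}$$
All terms on the left are positive. Keeping only those with $|s|=k$ gives
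$$\min_{|s|=k}f_Q(s)\le n\mathcal C+\log\det(I+XA)-\log\mathbb P\{|s|=k\}.\tag{5}$$

Let $\varphi(\theta)=\log\mathbb Ee^{\theta(|s|-k)}$. Choose $\theta$ so that the tilted probabilities $w_ie^\theta/(1-w_i+w_ie^\theta)$ sum to $k$. One of them is at least $\beta$ and one is at most $\beta$, so $|\theta|\le C(\eta)$. Consequently $\varphi''\ge c(\eta)n$ between $0$ and $\theta$, and
$$\varphi(\theta)\ge-\frac{\varphi'(0)^2}{2c(\eta)n}\ge-\frac\Lambda n\Big(\sum_ix_i\Big)^2$$
for some $\Lambda=\Lambda(\eta)$. The Fact, applied to the tilted law, gives $\mathbb P\{|s|=k\}\ge e^{\varphi(\theta)}/(n+1)$.

Insert these bounds in (5) and choose $x$ by Theorem 2. We obtain
$$\min_{|s|=k}f_Q(s)\le n\mathcal C-\varepsilon\sqrt n+\log(n+1)$$
for every $Q$. This is the lower bound in Theorem 1. Together with Section 3, it also shows that the order $\sqrt n$ in Theorem 2 is optimal.

## 5. The Hessian of the log-determinant

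Let $A$ be Hermitian with $\|A\|\le\frac12$. On $[-1,1]^n$, the determinant $\det(I+XA)$ is real and nonzero, hence positive. Put $F(x)=\log\det(I+XA)$.

Fix $J\subseteq[n]$. In this section only the coordinates in $J$ vary, and all indices range over $J$. Let $R(x)$ be the $J\times J$ principal submatrix of $(I+AX)^{-1}A$, and let
$$V(x)=R(x)\circ\overline{R(x)} .$$

The matrix $R$ is Hermitian with $\|R\|\le1$. The resolvent identity gives
$$\|R(x)-R(x')\|\le\max_i|x_i-x_i'|.\tag{6}$$
The matrix $V$ is real symmetric, with nonnegative entries and row sums at most one. Thus $\|V\|\le1$.

Differentiation gives $\partial_aF=R_{aa}$ and $\partial_aR_{ij}=-R_{ia}R_{aj}$. It follows that
$$\nabla^2F=-V,\qquad \sum_a\|\partial_aV\|_2^2\le4\operatorname{tr}V^3\le4\|V\|_3^3,\tag{7}$$
$$\partial_a\partial_bV_{ij}=2\operatorname{Re}\big[R_{ia}R_{aj}\overline{R_{ib}R_{bj}}\big]+2\operatorname{Re}\big[\bar R_{ij}(R_{ia}R_{ab}R_{bj}+R_{ib}R_{ba}R_{aj})\big].\tag{8}$$

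**Lemma 5.** For every integer $q\ge1$ and every complex matrix $Z$,
$$\|R\circ Z\|_{2q}\le\|V\|_q^{1/2}\|Z\|,\qquad\|R\circ Z\|_q\le\|V\|_q^{1/2}\|Z\|_{2q}.$$
The same holds with $\bar R$ in place of $R$.

*Proof.* With the convention $i_{q+1}=i_1$,
$$\|R\circ Z\|_{2q}^{2q}=\sum_{i_1,j_1,\dots,i_q,j_q}\Big(\prod_hR_{i_hj_h}\bar Z_{i_{h+1}j_h}\Big)\Big(\prod_hZ_{i_hj_h}\bar R_{i_{h+1}j_h}\Big).$$
Let $U=Z\circ\bar Z$. Its row and column sums are at most $\|Z\|^2$, so $\|U\|\le\|Z\|^2$. By Cauchy–Schwarz and Hölder, the sum is at most
$$\big[\operatorname{tr}\big((VU^T)^q\big)\operatorname{tr}\big((UV)^q\big)\big]^{1/2}\le\|V\|_q^q\|Z\|^{2q}.$$
This proves the first inequality, for both $R$ and $\bar R$.

Write $S_p$ for the Schatten classes. The map $Z\mapsto R\circ Z$ has norm at most $\|V\|_q^{1/2}$ from $S_\infty$ to $S_{2q}$. Its adjoint is $Z\mapsto\bar R\circ Z$, so by duality it satisfies the same bound from $S_{2q/(2q-1)}$ to $S_1$. The Riesz–Thorin theorem for Schatten classes [9], with parameter $1/(2q-1)$, gives the same bound from $S_{2q}$ to $S_q$. ∎

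**Lemma 6.** Let $(x_t)_{0\le t\le1}$ be a continuous martingale in $[-1,1]^n$ that moves only coordinates in $J$. Suppose that $x_0$ is deterministic and $d\langle x\rangle_t=\Sigma_t\,dt$ with $\|\Sigma_t\|\le1$. Put $V_t=V(x_t)$. Then, for an absolute constant $C_0$,
$$\mathbb E\|V_t\|_3^3\le e^{21}\|V_0\|_3^3,\qquad \mathbb E\|V_t-V_0\|_1\le C_0\Big(\sqrt{nt\|V_0\|_3^3}+t\|V_0\|_1\Big).$$

*Proof.* By Itô's formula and (8), $dV_t=dN_t+\mathcal D_t\,dt$, where $N$ is a martingale starting at zero and
$$\mathcal D=E+2\operatorname{Re}\big[\bar R\circ\big(R(\Sigma\circ R)R\big)\big],\qquad E_{ij}=\sum_{a,b}\Sigma_{ab}R_{ia}R_{aj}\overline{R_{ib}R_{bj}} .$$

Since $0\preceq\Sigma\preceq I$, we have $0\le E_{ij}\le(V^2)_{ij}$. Therefore $\|E\|\le1$ and
$$\|E\|_3^3\le\|E\|_2^2\le\operatorname{tr}V^4\le\|V\|_3^3 .$$
The two parts of Lemma 5 give $\|\bar R\circ(R(\Sigma\circ R)R)\|_q\le\|V\|_q$. Hence
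$$\|\mathcal D\|_3\le3\|V\|_3,\qquad\|\mathcal D\|_1\le\sqrt{n\|V\|_3^3}+2\|V\|_1 .\tag{9}$$

The function $\Phi(V)=\operatorname{tr}|V|^3$ is $C^2$ on real symmetric matrices. Its derivative in a direction $Z$ is at most $3\|V\|_3^2\|Z\|_3$. By the Daleckii–Krein formula [10, §V.3], its second derivative is $\sum\gamma_{ij}Z_{ij}^2$ in an eigenbasis of $V$, where the $\gamma_{ij}$ are the divided differences of $3u|u|$ at the eigenvalues. This is at most $6\|Z\|_2^2$.

By (7) and (9), the drift of $\Phi(V_t)$ is therefore at most $9\Phi(V_t)+12\Phi(V_t)$. Grönwall's inequality gives the first claim.

By (7) and the first claim, $\mathbb E\|N_t\|_2^2\le4e^{21}t\|V_0\|_3^3$. Using $\|N_t\|_1\le\sqrt n\|N_t\|_2$ and (9), we get
$$\mathbb E\|V_t-V_0\|_1\le3\sqrt{e^{21}nt\|V_0\|_3^3}+2t\|V_0\|_1+2\int_0^t\mathbb E\|V_u-V_0\|_1\,du .$$
Grönwall's inequality gives the second claim. ∎

## 6. Proof of Theorem 2

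Fix the constants
$$\sigma=\frac{\kappa^2}{32},\qquad r=\frac\sigma{24},\qquad C_1=4e^{21},\qquad\delta=\frac{\sigma^2}{256(4C_1)^{1/3}} .$$
Let $G(x)=F(x)+\frac\Lambda n(\mathbf 1^Tx)^2$. Suppose, for a contradiction, that
$$G>-\varepsilon\sqrt n\quad\text{on }[-1,1]^n,\tag{10}$$
where $\varepsilon\le\kappa\delta/200$ will be chosen at the end. No other constant will depend on $\varepsilon$. Throughout, $n$ is large in terms of $\kappa$ and $\Lambda$.

### Step 1: a point with a regular Hessian

Let $x^\star$ minimize $G(x)+\frac{\delta}{2\sqrt n}\|x\|^2$ over $[-\frac12,\frac12]^n$. Comparing with $x=0$ and using (10) gives
$$G(x^\star)\le0,\qquad\|x^\star\|^2\le2\varepsilon n/\delta .$$
Let $J=\{i:|x_i^\star|<\frac12\}$. Then $|J^c|\le8\varepsilon n/\delta\le\kappa n/25$. From now on we use Section 5 with this $J$. Put
$$T=R(x^\star),\qquad M=V(x^\star),\qquad\omega=2\delta/\sqrt n .$$
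We claim that
$$\mathbf 1^TM\mathbf 1\ge\kappa n/2,\qquad\max_{i,j}M_{ij}\le\omega,\qquad\operatorname{tr}M^4\le\|M\|_3^3\le4 .\tag{11}$$

Since $\|I+AX^\star\|\le\frac54$, the full matrix $(I+AX^\star)^{-1}A$ has squared Frobenius norm at least $\frac{16}{25}\kappa n$. Deleting the rows and columns in $J^c$ reduces this by at most $2|J^c|$. This gives the first bound.

The coordinates in $J$ are interior at the minimizer, so the second-order condition gives
$$M\preceq\frac\delta{\sqrt n}I+\frac{2\Lambda}n\mathbf 1\mathbf 1^T .$$
The entries of $M$ are nonnegative. Testing on $e_i$ and $e_i+e_j$ therefore gives $M_{ij}\le\delta/\sqrt n+4\Lambda/n\le\omega$.

The same matrix inequality shows that all eigenvalues of $M$ but the largest are at most $\delta/\sqrt n$. The largest is at most $1$, so the cubes of the positive eigenvalues sum to at most $2$. Entrywise nonnegativity gives $\operatorname{tr}M^3\ge0$, and hence $\|M\|_3^3\le4$. This proves (11).

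### Step 2: a random shift creates curvature

Let $(g_a)_{a\in J}$ be independent standard Gaussians. Define $\xi_a=x_a^\star+r\tanh g_a$ for $a\in J$, and $\xi_a=x_a^\star$ otherwise. We prove that
$$\mathbb E\|V(\xi)\|_3^3\le C_1,\qquad\mathbb E\|V(\xi)\|_1\ge c_1\sqrt n\tag{12}$$
for some $c_1=c_1(\kappa)>0$.

Realize $g$ as the endpoint of a standard Brownian motion on $[0,1]$. The martingale $\mathbb E[\xi\mid\mathcal F_t]$ starts at $x^\star$ and has diagonal covariance rate at most $r^2I$. Lemma 6 and (11) give the first bound in (12).

Put $U=V(\xi)-\mathbb EV(\xi)$. The Gaussian Poincaré inequality and (7) give
$$\mathbb E\|U\|_2^2\le4r^2C_1\le C_1 .\tag{13}$$
For the second bound in (12), we construct a random matrix $Y$ that has small Schatten $4$-norm and correlates with $U$.

**The test matrix.** Define vectors $u_{ab}\in\mathbb C^J$ by $u_{ab}(i)=T_{ia}\bar T_{ib}$. Then $\|u_{ab}\|^2=(M^2)_{ab}$, so (11) gives
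$$8\sigma n\le\sum_{a,b}\|u_{ab}\|^2=\|M\mathbf 1\|^2\le n,\qquad\sum_{a,b}\|u_{ab}\|^4\le4 .\tag{14}$$

By the second bound, pairs with $\|u_{ab}\|^2>2/(\sigma n)$ contribute at most $2\sigma n$ to the first sum. Pairs with $a=b$ contribute at most $2\sqrt n\le2\sigma n$. For a uniformly random partition $J=J_1\sqcup J_2$, each remaining pair lies in $J_1\times J_2$ with probability $\frac14$. We can therefore fix a partition and a set $\mathcal P\subseteq J_1\times J_2$ such that
$$\|u_{ab}\|^2\le\frac2{\sigma n}\ \text{ on }\mathcal P,\qquad\sum_{\mathcal P}\|u_{ab}\|^2\ge\sigma n .\tag{15}$$
Put $S_{ab}=u_{ab}u_{ab}^*$ for $(a,b)\in\mathcal P$, and $S_{ab}=0$ otherwise. Define the centered Hermitian matrix
$$Y=\sum_{a,b}g_ag_bS_{ab}.$$

**Claim A.** $\mathbb E\|Y\|_4^4\le C(\kappa)/n$.

*Proof.* We follow the usual moment proof of the noncommutative Khintchine inequality. Let $Y_a=\sum_bg_bS_{ab}$ and $C_{bd}=\sum_aS_{ab}S_{ad}$, so that $\sum_aY_a^2=\sum_{b,d}g_bg_dC_{bd}$. Apply Wick's formula and Cauchy–Schwarz, first to the Gaussians in $J_1$ and then to those in $J_2$:
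$$\mathbb E\operatorname{tr}Y^4\le3\,\mathbb E\Big\|\sum_aY_a^2\Big\|_2^2\le3\Big\|\sum_bC_{bb}\Big\|_2^2+6\sum_{b,d}\|C_{bd}\|_2^2 .$$

For the first term, (15) gives
$$0\preceq\sum_bC_{bb}\preceq\frac2{\sigma n}\sum_{a,b}u_{ab}u_{ab}^*=\frac2{\sigma n}\,T^2\circ\overline{T^2}\preceq\frac2{\sigma n}I .$$
Thus $\|\sum_bC_{bb}\|_2^2\le4/(\sigma^2n)$.

For the second term, expand the trace, take absolute values, and extend the sum to all indices in $J$:
$$\begin{aligned}\sum_{b,d}\|C_{bd}\|_2^2&\le\sum_{a,b,c,d}\big(|u_{ab}^*u_{ad}|\,|u_{ab}^*u_{cb}|\big)\big(|u_{cd}^*u_{cb}|\,|u_{cd}^*u_{ad}|\big)\\&\le\sum_{a,b}\Big(\sum_d|u_{ab}^*u_{ad}|^2\Big)\Big(\sum_c|u_{ab}^*u_{cb}|^2\Big).\end{aligned}$$
The last step is Cauchy–Schwarz, since the substitution $(a,b)\leftrightarrow(c,d)$ exchanges the two brackets. Because $\|T\|\le1$,
$$\sum_d|u_{ab}^*u_{ad}|^2\le\sum_i|u_{ab}(i)|^2M_{ia}\le\omega\|u_{ab}\|^2 .$$
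The sum over $c$ satisfies the same bound. By (14), $\sum_{b,d}\|C_{bd}\|_2^2\le4\omega^2\le16/n$. ∎

**Claim B.** $\mathbb E\operatorname{tr}(YU)\ge r^2\sigma^2/32$.

*Proof.* Write $R=R(\xi)$ and $V=V(\xi)$. Let $p_a=\operatorname{sech}^2g_a\in(0,1]$, and note that $\mathbb Ep_a\ge\mathbb Ee^{-g_a^2}=1/\sqrt3$. Since $a\ne b$ on $\mathcal P$, Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}(YU)=r^2\,\mathbb E\sum_{\mathcal P}p_ap_b\,u_{ab}^*(\partial_a\partial_bV)u_{ab}.\tag{16}$$
We treat the two terms of (8) separately.

The first is the matrix $v_{ab}v_{ab}^*+\overline{v_{ab}v_{ab}^*}$, where $v_{ab}(i)=R_{ia}\bar R_{ib}$. Its quadratic form at $u_{ab}$ is at least $|u_{ab}^*v_{ab}|^2$.

The rows of $R$ and $T$ have norm at most one, and by (6) corresponding rows differ by at most $r$ in norm. Hence $\sum_{a,b}\|v_{ab}-u_{ab}\|^2\le4r^2n$. With (14), this gives
$$\sum_{a,b}\big|u_{ab}^*v_{ab}-\|u_{ab}\|^2\big|\le2rn .$$
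By (15),
$$\mathbb E\sum_{\mathcal P}p_ap_b|u_{ab}^*v_{ab}|\ge\frac{\sigma n}3-2rn=\frac{\sigma n}4 .$$
Since $|\mathcal P|\le n^2$, Cauchy–Schwarz yields
$$\mathbb E\sum_{\mathcal P}p_ap_b|u_{ab}^*v_{ab}|^2\ge\sigma^2/16 .\tag{17}$$

The second term of (8) is a sum of four matrices of the form $\zeta D_1\tilde RD_2$. Here $|\zeta|=|R_{ab}|$, $\tilde R\in\{R,\bar R\}$, and $D_1,D_2$ are diagonal with entries of modulus $|R_{ia}|$ and $|R_{ib}|$, in some order. By (11),
$$\sum_i|u_{ab}(i)|^2V_{ia}\le\omega(VM)_{ab},\qquad\sum_i|u_{ab}(i)|^2V_{ib}\le\omega(VM)_{ba}.$$
The total contribution of these matrices to the sum in (16) therefore has absolute value at most
$$4\omega\sum_{a,b}|R_{ab}|\sqrt{(VM)_{ab}(VM)_{ba}}\le4\omega\|R\|_2\|VM\|_2\le8\delta\|V\|_4\|M\|_4 .$$
Since $\|\cdot\|_4\le\|\cdot\|_3$, its expectation is at most $8\delta(4C_1)^{1/3}=\sigma^2/32$. Combining this with (16) and (17) proves the claim. ∎

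Hölder's inequality, together with $\|U\|_{4/3}\le\|U\|_1^{1/2}\|U\|_2^{1/2}$, gives
$$\mathbb E\operatorname{tr}(YU)\le\big(\mathbb E\|Y\|_4^4\big)^{1/4}\big(\mathbb E\|U\|_1\big)^{1/2}\big(\mathbb E\|U\|_2^2\big)^{1/4}.$$
Claims A and B and (13) now imply $\mathbb E\|U\|_1\ge c(\kappa)\sqrt n$. As $\mathbb E\|U\|_1\le2\,\mathbb E\|V(\xi)\|_1$, this proves (12).

### Step 3: descent

Condition on $\xi$. Let $\Pi$ be the real orthogonal projection onto the span of the eigenvectors of $V(\xi)$ with positive eigenvalues. Since $\operatorname{tr}V(\xi)\ge0$,
$$\operatorname{tr}\big(\Pi V(\xi)\big)\ge\tfrac12\|V(\xi)\|_1 .$$
Let $B$ be a Brownian motion in $\mathbb R^J$ with covariance $\Pi$. For $0\le t\le1$, define
$$(x_t)_a=\xi_a+\tfrac18e^{\Pi_{aa}t/2}\sin B_a(t)\qquad(a\in J),$$
keeping the other coordinates equal to those of $\xi$.

This is a martingale, and it stays in $[-1,1]^n$ because $\frac12+r+\frac{\sqrt e}8<1$. Its covariance rate is
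$$\Sigma_t=\tfrac1{64}D_t\Pi D_t,\qquad D_t=\operatorname{diag}\big(e^{\Pi_{aa}t/2}\cos B_a(t)\big),$$
so $\|\Sigma_t\|\le1$. The Gaussian characteristic function gives
$$64\,\mathbb E[(\Sigma_t)_{ab}\mid\xi]=\Pi_{ab}\cosh(t\Pi_{ab}).$$
Every entrywise power of $\Pi$ has operator norm at most one. Hence
$$\big\|64\,\mathbb E[\Sigma_t\mid\xi]-\Pi\big\|\le\cosh t-1\le t.$$

By Lemma 6,
$$\mathbb E\big[\operatorname{tr}(\Sigma_tV(x_t))\mid\xi\big]\ge\frac{1/2-t}{64}\|V(\xi)\|_1-C_0\Big(\sqrt{nt\|V(\xi)\|_3^3}+t\|V(\xi)\|_1\Big).$$
Average over $\xi$ and use (12). There is $\tau=\tau(\kappa)\in(0,1]$ such that
$$\mathbb E\operatorname{tr}(\Sigma_tV(x_t))\ge\frac{c_1}{512}\sqrt n\qquad(0\le t\le\tau).$$

The function $F$ is concave in each coordinate separately, since $\partial_a^2F=-V_{aa}\le0$. The coordinates of $\xi-x^\star$ are independent and centered, so $\mathbb EF(\xi)\le F(x^\star)$. Itô's formula and (7) now give
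$$\mathbb EF(x_\tau)=\mathbb EF(\xi)-\frac12\int_0^\tau\mathbb E\operatorname{tr}(\Sigma_tV(x_t))\,dt\le F(x^\star)-\frac{c_1\tau}{1024}\sqrt n .$$

Both moves are martingale increments with covariance at most $I$. Therefore $\mathbb E(\mathbf 1^Tx_\tau)^2\le(\mathbf 1^Tx^\star)^2+2n$. Since $G(x^\star)\le0$, we conclude that
$$\mathbb EG(x_\tau)\le2\Lambda-\frac{c_1\tau}{1024}\sqrt n .$$
With $\varepsilon=\min(\kappa\delta/200,\ c_1\tau/2048)$, this contradicts (10) for large $n$. This proves Theorem 2 and completes the proof of Theorem 1. ∎
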